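\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}\newcommand{\cR}{\mathcal R}\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\lambda}\newcommand{\ga}{\gamma}\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}\newcommand{\ve}{\varepsilon}\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral data of Euler-Bernoulli operators]{Characterization of spectral data and of three spectra for Euler-Bernoulli operators}
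\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34A55, 47E05, 34L20}
\keywords{Euler-Bernoulli operator, inverse problem, three spectra, operator monotone function}

\begin{abstract}
We study the free-clamped Euler-Bernoulli operator whose rigidity and density are arbitrary positive functions with square integrable derivatives. We obtain:

i) Necessary and sufficient conditions for three sequences to be the eigenvalues and the end displacements and slopes of the eigenfunctions. The slopes have to solve an indeterminate interpolation problem for operator monotone functions, and to be the values of a Hardy function in a sector up to an explicit term.

ii) Necessary and sufficient conditions for solvability of Barcilon's three spectra problem.

iii) A description of all possible spectra and of all isospectral sets, which are path connected.
\end{abstract}
\maketitle

\section{Introduction and main results}

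\subsection{Euler-Bernoulli operators}
This paper is about the operator $\mathcal Eu=\frac1b(au'')''$ in $L^2((0,1),b\,dx)$ with the conditions
\begin{equation}\label{bc}
au''=(au'')'=0\quad\text{at }x=0,\qquad u=u'=0\quad\text{at }x=1 .
\end{equation}
So the left end is free and the right end is clamped. Following Badanin and Korotyaev \cite{BK}, we write and normalize the coefficients as
\begin{equation}\label{ab}
a=e^{4\int_0^x\alpha},\qquad b=b(0)e^{4\int_0^x\beta},\qquad \int_0^1\xi\,dx=1,\qquad \xi=(b/a)^{1/4}.
\end{equation}
A \emph{beam} is a pair \eqref{ab} with real $\alpha,\beta\in L^2(0,1)$. Any two positive functions of class $H^1$ on a compact interval take this form after an affine change of $x$ and multiplication by constants.

The eigenvalues $0<\la_1<\la_2<\dots$ are simple, and the eigenfunctions $u_n$ do not vanish at $0$. The \emph{spectral data} of the beam are
\begin{equation}\label{data}
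z_n=\la_n^{1/4},\qquad \ga_n=\frac{\xi^3(0)u_n^2(0)}{\int_0^1bu_n^2\,dx},\qquad
\ka_n=-\frac{u_n'(0)}{\xi(0)u_n(0)},\qquad n\in\N .
\end{equation}
For $a=b=1$ we have $\ga_n=4$, and the $z_n$ are the positive roots $z_n^0$ of $1+\cos z\cosh z=0$.

The question of which sequences can occur in \eqref{data} goes back to Barcilon, McLaughlin and Gladwell. Our answer uses two classes of analytic functions. The class $\cL$ consists of the functions
\begin{equation}\label{L}
f(\la)=c\la+\int_{[0,\infty)}\frac{\la\,d\sigma(p)}{\la+p},\qquad c\ge0,\quad \sigma\ge0,\quad\int\frac{d\sigma(p)}{1+p}<\infty .
\end{equation}
These are exactly the analytic functions in $\C\setminus(-\infty,0]$ with $f\ge0$ on $(0,\infty)$ and $\Im f\ge0$ in $\C_+$. By L\"owner's theorem they are also the nonnegative operator monotone functions on $(0,\infty)$, see \cite{SSV}. The Hardy space $H^2(S)$ of the sector $S=\{|\arg z|<\frac\pi4\}$ consists of the analytic functions $g$ with $\sup_{|\phi|<\pi/4}\int_0^\infty|g(re^{i\phi})|^2dr<\infty$.

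The conditions on the first two sequences are
\begin{equation}\label{basic}
0<z_1<z_2<\dots,\qquad\ga_n>0,\qquad
\sum_{n\ge1}\Big(\big|z_n-\pi(n-\tfrac12)\big|^2+|\ga_n-4|^2\Big)<\infty .
\end{equation}

\begin{theorem}\label{T1}
Let $z_n,\ga_n,\ka_n$, $n\in\N$, be real numbers and let $\la_n=z_n^4$. The following statements are equivalent.

{\rm(A)} These numbers are the spectral data of a beam.

{\rm(B)} Conditions \eqref{basic} hold, there is $g\in H^2(S)$ such that
\begin{equation}\label{trace}
\frac{\ka_n}{z_n}=1+2(-1)^ne^{-z_n}+g(z_n)\qquad\forall\ n\in\N,
\end{equation}
and the interpolation problem
\begin{equation}\label{int}
f\in\cL,\qquad f(\la_n)=\ka_n\quad\forall\ n\in\N,
\end{equation}
has at least two solutions.

{\rm(C)} Conditions \eqref{basic} hold, and $\ka_n=f_w(\la_n)$ for all $n\in\N$, where
\begin{equation}\label{fw}
f_w(\la)=\frac8\pi\int_0^\infty\frac{\la\,w(k)\,dk}{4\la+k^4}
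\end{equation}
for some function $w$ such that
\begin{equation}\label{w}
w\ge0,\qquad w-w_*\in L^2(0,\infty),\qquad w_*(k)=\frac1{3+2\cos k+2\sin k}.
\end{equation}

The beam in {\rm(A)} is unique.
\end{theorem}

\noindent{\bf Remark.} 1) There is no smallness assumption, and no assumption that an auxiliary equation is solvable. Statement (B) is a test for given data. Statement (C) produces all admissible data; different $w$ may give the same data.

2) Put $g_n=\ka_n/z_n-1-2(-1)^ne^{-z_n}$. The reproducing kernel of $H^2(S)$ shows that \eqref{trace} holds iff, for some $C$, all finite sections of the matrix $\big(C\frac{\sqrt{z_mz_n}}{z_m^2+z_n^2}-g_mg_n\big)$ are nonnegative.

3) The exponentially small term in \eqref{trace} cannot be omitted, and one solution of \eqref{int} is not enough, see Section 3.

4) The new assertion is the equivalence. Uniqueness is proved by a known method and is included for completeness.

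\subsection{Three spectra}
Keep the right end clamped. Let $\mu_n$ be the eigenvalues for the pinned left end, $u=au''=0$. Let $\nu_n$ be the eigenvalues for the sliding left end, $u'=(au'')'=0$. Barcilon's problem is to find a beam with prescribed $\la_n,\mu_n,\nu_n$.

\begin{theorem}\label{T2}
Positive sequences $\la_n=z_n^4$, $\mu_n$, $\nu_n$ are the free, pinned and sliding spectra of a beam iff the following conditions hold.

i) $\la_n<\mu_n<\la_{n+1}$ and $\la_n<\nu_n<\la_{n+1}$ for all $n\in\N$.

ii) The sequences $z_n-\pi(n-\frac12)$, $\mu_n^{1/4}-\pi(n+\frac14)$, $\nu_n^{1/4}-\pi(n-\frac14)$ belong to $\ell^2$.

iii) For some $c>0$ the numbers
\begin{equation}\label{k3}
\ka_n=c\Big(\prod_{m\ge1}\frac{1-\la_n/\nu_m}{1-\la_n/\mu_m}\Big)^{1/2}
\end{equation}
satisfy \eqref{trace} with some $g\in H^2(S)$, and problem \eqref{int} has at least two solutions. Equivalently, $\ka_n=f_w(\la_n)$ with $w$ as in \eqref{w}.

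The beam is unique.
\end{theorem}

\begin{corollary}\label{C}
i) Every increasing positive sequence $\la_n$ with $\la_n^{1/4}-\pi(n-\frac12)\in\ell^2$ is the spectrum of a beam. Every pair of positive sequences $\la_n,\mu_n$ satisfying its part of conditions i), ii) of Theorem \ref{T2} is the pair of free and pinned spectra of a beam.

ii) In {\rm(C)}, the pair $(\alpha,\beta)\in L^2\times L^2$ depends continuously on
$$\big((z_n-\pi(n-\tfrac12)),(\ga_n-4),w-w_*\big)\in\ell^2\times\ell^2\times L^2 .$$

iii) The beams with a given spectrum correspond bijectively to a convex set of sequences $(\ga_n,\ka_n)$. They form a path connected subset of $L^2\times L^2$.
\end{corollary}

\subsection{Historical review}
$\bullet$ {\it Second order operators.} Here the spectral data are characterized by asymptotics and order relations alone. See P\"oschel--Trubowitz \cite{PT}, and Coleman--McLaughlin \cite{CM} for impedances with square integrable derivative. We borrow from \cite{PT} the plan of combining a local theorem with explicit changes of finitely many data.

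$\bullet$ {\it Fourth order operators.} The three spectra problem is due to Barcilon \cite{B1}. McLaughlin \cite{M1}, \cite{M2} used data of type \eqref{data} and constructed operators for which a transformation operator exists. This includes finite changes of the data, but it is a severe restriction in general. Uniqueness for these two problems was proved by Guan--Yang--Bondarenko \cite{GYB} and Bondarenko \cite{Bo1}. The paper \cite{Bo1} observes that the ratios $u_n'(0)/u_n(0)$ are values of a Weyl function, and it leaves necessary and sufficient conditions for future work.

Solvability and stability theorems are known for the Leibenzon--Yurko data, see \cite{Yu}, \cite{Bo2}, \cite{Bo3}. In particular, \cite{Bo2} characterizes these data in the fourth order. They include the spectra and weights of non-selfadjoint problems with three conditions at one end, which are not among the data \eqref{data}. Caudill--Perry--Schueller \cite{CPS} studied isospectral sets for $\partial^4+\partial p\partial+q$.

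$\bullet$ {\it The Euler-Bernoulli equation.} Barcilon \cite{B2} gave a reconstruction procedure for \eqref{bc} and discussed existence. The closest earlier work is that of Gladwell \cite{G1}, \cite{G2}. His solvability conditions centre on the total positivity of a matrix formed from $\la_n,u_n(0),u_n'(0)$, which keeps the reconstructed coefficients positive. Problem \eqref{int} plays this role here. Example 1 below shows that total positivity and asymptotics do not guarantee a beam that is regular on the closed interval.

Discrete beams are treated in \cite{G2} and by Beals--Szmigielski \cite{BS}. Badanin and Korotyaev \cite{BK} obtained sharp eigenvalue asymptotics, an Ambarzumyan type theorem, and a solution of a linearized inverse problem at $a=b=1$. We know of no earlier exact description of the data \eqref{data}, or of the three spectra, for a Sobolev class of beams. We do not address the analogous question for smoother classes.

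\subsection{Plan of the paper}
Section 2 derives the theorems from four lemmas, and Section 3 contains two examples. The lemmas are proved afterwards. Section 4 treats the direct problem and uniqueness, Section 5 treats finite changes of the data, and Section 6 treats beams close to the uniform one.

\section{Proof of main theorems}

\subsection{Preliminaries}
Throughout, $\la=z^4$ with $z\in\overline S$, unless $z$ is said to range over $\C$. We pass to the variable $t=\int_0^x\xi\in[0,1]$ of the Barcilon--Gottlieb transformation, see \cite{BK}, and from now on a prime means $d/dt$. Put $\xi_0=\xi(0)$ and
$$
y=\big(u,\ \xi_0^{-1}u_x,\ \xi_0^{-2}au_{xx},\ \xi_0^{-3}(au_{xx})_x\big)^\top .
$$
The equation $\mathcal Eu=\la u$ becomes
\begin{equation}\label{sys}
y'=Ay,\qquad A=c_1(E_{12}+E_{34})+c_2E_{23}+\la c_0E_{41},
\end{equation}
where $E_{jk}$ are the matrix units and
$$c_0=\frac b{\xi_0^3\xi},\qquad c_1=\frac{\xi_0}\xi,\qquad c_2=\frac{\xi_0}{a\xi}.$$
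In terms of $q=(q_1,q_2)=\frac1{2\xi}(\alpha+3\beta,3\alpha+\beta)$ we have
$$
c_0=e^{2\int_0^tq_1},\qquad c_2=e^{-2\int_0^tq_2},\qquad c_1=(c_0c_2)^{-1/2}.
$$
Conversely, any $q\in L^2((0,1),\R^2)$ defines a beam by
$$\xi_0=\int_0^1c_1\,dt,\qquad x=\xi_0^{-1}\int_0^tc_1,\qquad a=\frac{c_1}{c_2},\qquad b=\xi_0^4\frac{c_0}{c_1}.$$
The map $q\mapsto(\alpha,\beta)$ is continuous in $L^2$, since $x(\cdot)$ depends continuously on $q$ in $C^1$. We identify beams with functions $q$. The superscript $0$ refers to $q=0$.

Let $Y(t,\la)$ be the fundamental matrix of \eqref{sys} with $Y(0,\la)=I$, and put
$$
d=\diag\big(c_0^{-1/2},c_2^{1/2},c_2^{-1/2},c_0^{1/2}\big),\qquad M(\la)=d(1)^{-1}Y(1,\la).
$$
Let $\Delta_{jk}$ be the minor of $M$ in rows $1,2$ and columns $j,k$. The zeros of $\Delta=\Delta_{12}$, $\Delta_{24}$, $\Delta_{13}$ are the free, pinned and sliding eigenvalues. A solution is called \emph{clamped} if $y_1(1)=y_2(1)=0$. For such solutions $(y_1,y_2)^\top(0)=m(\la)(y_3,y_4)^\top(0)$, which defines the Weyl matrix $m$. Finally, put
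\begin{equation}\label{G}
D_q(z)=e^{-2z}\Delta(z^4),\qquad
G_q(z)=\frac1z\,\frac{zM_{11}+M_{21}}{zM_{12}+M_{22}}.
\end{equation}
In particular,
$$
G_0(z)=\frac{e^z+\cos z-\sin z}{e^z+\cos z+\sin z}.
$$

The map $g\mapsto\zeta^{-1/4}g(\zeta^{1/2})$ identifies $H^2(S)$ with the Hardy space of the right half-plane, see \cite{Se}. We use the norm of $L^2(\partial S)$, and we write $\cH$ for the real subspace of functions that are real on $(0,\infty)$. By Cauchy's theorem,
\begin{equation}\label{cau}
\int_{\partial S}g_1g_2\,dz=0\qquad\forall\ g_1,g_2\in H^2(S).
\end{equation}
For $z_n$ as in \eqref{basic}, introduce the Blaschke products
$$B_N(z)=\prod_{n>N}\frac{z_n^2-z^2}{z_n^2+z^2}.$$
Dominated convergence gives $B_Ng\to g$ in $H^2(S)$ as $N\to\infty$.

We shall need a \emph{division property}. Let $F$ be analytic in $\overline S$, with simple zeros at the $z_n$ and no others. Suppose that $|F|\ge c>0$ on $\partial S$, and that $|F|\ge e^{-C|z|}$ on the arcs $|z|=\pi n$ for large $n$. Then $g/F\in H^2(S)$ for every $g\in H^2(S)$ vanishing at all $z_n$. Indeed, $g/B_0\in H^2(S)$, and $B_0/F$ is bounded by the Phragm\'en--Lindel\"of principle. We also use the fact that an entire function of order less than $\frac12$ which is bounded on a ray is constant \cite{Le}.

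We call problem \eqref{int} \emph{nondegenerate} if it has two distinct solutions, or a solution that does not extend to a meromorphic function in $\C$. A function $f\in\cL$ has no such extension if its measure $\sigma$ has a nonzero absolutely continuous part.

\begin{lemma}\label{Ldir}
Let $q$ be a beam.

i) The zeros $\la_n$ of $\Delta$ are positive and simple. The data \eqref{data} are well defined and satisfy \eqref{basic}, $\ka_n>0$, and
\begin{equation}\label{m}
m=\frac1\Delta\begin{pmatrix}\Delta_{23}&\Delta_{24}\\-\Delta_{13}&-\Delta_{14}\end{pmatrix}
=\sum_{n\ge1}\frac{\ga_n}{\la_n-\la}\begin{pmatrix}\ka_n&1\\-\ka_n^2&-\ka_n\end{pmatrix}.
\end{equation}
The three spectra satisfy conditions i), ii) of Theorem \ref{T2}. The function $D_q$ is bounded in $S$, and $|\partial_zD_q(z_n)|\ge ce^{-z_n}$ for some $c>0$.

ii) The functions $M_{11}/M_{12}$, $M_{21}/M_{22}$ and $zG_q$ are distinct solutions of \eqref{int}. Moreover, $G_q-G_0\in\cH$, and $zG_q=f_{w_q}$ for some $w_q$ satisfying \eqref{w}.
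\end{lemma}

\begin{lemma}\label{Luni}
Two beams with the same spectral data coincide.
\end{lemma}

\begin{lemma}\label{Lfin}
Let $q$ be a beam. Replace the first $N$ triples of its data by new triples $(\wt z_n,\wt\ga_n,\wt\ka_n)$, in such a way that \eqref{basic} holds and problem \eqref{int} for the new data is nondegenerate. Then the new data belong to a beam $\wt q$. This conclusion persists under small changes of $q$ and of the $N$ new triples, and $\wt q\in L^2$ depends smoothly on them.
\end{lemma}

\begin{lemma}\label{Lloc}
There is a smooth map $(\zeta,\eta,g)\mapsto q$ from a neighbourhood of zero in $\ell^2\times\ell^2\times\cH$ to the set of beams such that the data of $q$ are
$$
z_n=z_n^0+\zeta_n,\qquad\ga_n=4+\eta_n,\qquad\ka_n=z_n\big(G_0(z_n)+g(z_n)\big).
$$
\end{lemma}

\subsection{Characterization of the spectral data}
\begin{proof}[Proof of Theorem \ref{T1}]
Uniqueness is Lemma \ref{Luni}. We introduce an auxiliary statement.

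(B$'$) Conditions \eqref{basic} hold, $\ka_n=z_n(G_0+g)(z_n)$ for some $g\in\cH$, and problem \eqref{int} is nondegenerate.

\emph{Step 1: {\rm(B$'$)} implies {\rm(A)}.} Put $\zeta_n=z_n-z_n^0$ and $\eta_n=\ga_n-4$ for $n>N$, and $\zeta_n=\eta_n=0$ for $n\le N$. The triple $(\zeta,\eta,(1-B_N)g)$ tends to zero as $N\to\infty$. For large $N$, Lemma \ref{Lloc} assigns to it a beam $q^N$. Since $B_N(z_n)=0$ for $n>N$, the data of $q^N$ are the prescribed ones for all $n>N$. Lemma \ref{Lfin} corrects the first $N$ triples.

\emph{Step 2: {\rm(A)} implies {\rm(C)}, and {\rm(C)} implies {\rm(B$'$)}.} The first implication is contained in Lemma \ref{Ldir}. Assume (C). Then $f_w$ is a non-meromorphic solution of \eqref{int}. Since $zG_0=f_{w_0}$, we have $f_w=z(G_0+g)$, where
\begin{equation}\label{gw}
g(z)=\frac1{2\pi}\sum_{\rho=(\pm1\pm i)/2}\int_0^\infty\frac{w(k)-w_0(k)}{z-\rho k}\,dk .
\end{equation}
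The Cauchy transform is bounded from $L^2$ on a ray to $L^2$ on any other ray with the same vertex, uniformly in the angle. Hence $g\in\cH$ and $\|g\|\le C\|w-w_0\|_{L^2}$.

\emph{Step 3: replacing $G_0$.} Let $z_n$ satisfy \eqref{basic}. We claim that the numbers
$$\delta_n=G_0(z_n)-1-2(-1)^ne^{-z_n}$$
are the values at $z_n$ of a function in $\cH$. On $(0,\infty)$ we have $G_0=1-2e^{-z}\sin z+O(e^{-2z})$. Also $\sin z_n+(-1)^n\in\ell^1$. Therefore $\sum e^{z_n}|\delta_n|<\infty$.

By Steps 1 and 2 with $w=w_*$ and $\ga_n=4$, some beam $q$ has the eigenvalues $z_n^4$. By Lemma \ref{Ldir}, the functions
$$g_n(z)=\frac{D_q(z)}{\partial_zD_q(z_n)\,(z-z_n)}\in\cH$$
satisfy $\|g_n\|\le Ce^{z_n}$. They equal $1$ at $z_n$ and vanish at the other $z_m$. The function $\sum\delta_ng_n$ proves the claim.

Now (A) implies (B) by Lemma \ref{Ldir} and Step 3. In (B) we may replace $g$ by $\frac12(g(z)+\overline{g(\bar z)})\in\cH$, so (B) implies (B$'$) by Step 3.
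\end{proof}

\subsection{Three spectra and isospectral sets}
\begin{proof}[Proof of Theorem \ref{T2}]
Put $P_\la(\la)=\prod(1-\la/\la_n)$, and define $P_\mu,P_\nu$ in the same way. For a beam, $\Delta,\Delta_{24},\Delta_{13}$ are constant multiples of these products, by Hadamard's theorem. Then \eqref{m} gives \eqref{k3}. So necessity follows from Lemma \ref{Ldir} and Theorem \ref{T1}. Formula \eqref{m} also shows that the three spectra determine the sequences $\ga_n$ and $\ka_n$ up to constant factors. The relations $\ga_n\to4$ and $\ka_n/z_n\to1$ fix these factors, and Lemma \ref{Luni} gives uniqueness.

Assume i) and ii). By interlacing, $P_\mu/P_\la$ and $P_\nu/P_\la$ are Herglotz functions. Their limits at $-\infty$ are $\prod\la_n/\mu_n=0$ and $\prod\la_n/\nu_n=0$. Hence
\begin{equation}\label{pf}
\frac{P_\mu}{P_\la}=\sum_n\frac{\rho_n}{\la_n-\la},\qquad
\frac{P_\nu}{P_\la}=\sum_n\frac{\rho_n}{\la_n-\la}\,\frac{P_\nu(\la_n)}{P_\mu(\la_n)},
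\end{equation}
where all coefficients are positive.

We show that $\rho_n/C-4\in\ell^2$ for some $C>0$. Put
$$s_m=(\mu_m^0)^{1/4},\qquad \delta_m=\mu_m^{1/4}-s_m,\qquad \ve_m=z_m-z_m^0 .$$
The products $\prod\mu_m/\mu_m^0$ and $\prod\la_m/\la_m^0$ converge absolutely. Thus, for some $C>0$,
$$
\frac{P_\mu}{P_\la}=C\,\frac{\Delta_{24}^0}{\Delta^0}\,e^{r(z)},\qquad
e^{r(z)}=\prod_{m\ge1}\prod_{\om^4=1}\frac{1+\delta_m/(s_m-\om z)}{1+\ve_m/(z_m^0-\om z)} .
$$
For large $n$, on the circle $|z-z_n^0|=\frac12$ we have
$$
r(z)=\sum_{m\ne n}\frac{\delta_m-\ve_m}{\pi(m-n)}
+O(1)\sum_{m\ge1}\big(|\delta_m|+|\ve_m|\big)\Big(\frac1{(1+|m-n|)^2}+\frac1{m+n}\Big).
$$
By Hilbert's inequalities, the maxima of $|r|$ on these circles form an $\ell^2$ sequence. The function $z^3\Delta^0_{24}/\Delta^0$ is bounded on the circles, see \eqref{free} below. Integration over them gives $\rho_n/C-4\in\ell^2$.

Put $\ga_n=\rho_n/C$. If iii) holds, Theorem \ref{T1} gives a beam with the data $z_n,\ga_n,\ka_n$. Comparing \eqref{m} with \eqref{pf}, we see that its pinned and sliding spectra are $\mu_n$ and $\nu_n$.
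\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
i) Use (C) with $w=w_*$. Take $\ga_n=4$ for the first statement, and $\ga_n=\rho_n/C$ from the last proof for the second.

ii) In Step 1 the same $N$ serves for all nearby $(z_n,\ga_n,g)$. On $\partial S$ each factor of $B_N$ is unimodular, and its derivative in $z_n$ has modulus at most $2/z_n$. So $B_N\in H^\infty(S)$ is a locally Lipschitz function of $(z_n-z_n^0)\in\ell^2$. By \eqref{gw} and Lemmas \ref{Lloc}, \ref{Lfin}, \ref{Luni}, the function $q$ is locally Lipschitz in the parameters. Hence $(\alpha,\beta)$ is continuous.

iii) For fixed $z_n$, the admissible pairs $((\ga_n),w)$ form a convex set, and $\ka_n$ is linear in $w$. Now apply ii).
\end{proof}

\section{Examples and remarks}

\noindent{\bf Example 1: total positivity and asymptotics are not sufficient.} Let
$$
z_n=\pi(n-\tfrac12),\qquad\ga_n=4,\qquad\ka_n=z_n .
$$
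These numbers differ from the data of the uniform beam by exponentially small terms. Problem \eqref{int} has the non-meromorphic solution $\la^{1/4}$. The matrix with rows
$$(1,\ka_n,\la_n,\la_n\ka_n,\la_n^2,\dots)=(1,z_n,z_n^4,z_n^5,z_n^8,\dots)$$
is a generalized Vandermonde matrix, so it is totally positive. Nevertheless, \emph{no beam has these data}.

Otherwise \eqref{trace} gives $g\in H^2(S)$ with $g(z_n)=e^{-z_n}\sin z_n$. Put
$$h=\frac{g-e^{-z}\sin z}{e^{-z}\cos z}.$$
The division property gives $h/(z+R)\in H^2(S)$ for every $R>0$. By \eqref{cau}, the integrals of $Rh/(z+R)^2$ from $0$ to $\infty$ along the two rays $\arg z=\pm\frac\pi4$ are equal. But $h\pm i\in L^2$ on these rays, so the two integrals are $\mp i+O(R^{-1/2})$ as $R\to\infty$. This is a contradiction.

\medskip
\noindent{\bf Example 2: one solution of \eqref{int} is not sufficient.} Fix all the data of a beam except $\ka_1$. Condition \eqref{trace} holds for every $\ka_1$, since $B_1/(1+z)\in\cH$ vanishes at all $z_n$ except $z_1$. The values of $\ka_1$ that correspond to beams form an interval, by (C). This interval lies in $(0,\ka_2)$, and it is open by Lemma \ref{Lfin}. The family $\{f\in\cL:f(\la_2)=\ka_2\}$ is compact for locally uniform convergence. So at the ends of the interval problem \eqref{int} is still solvable, but there is no beam.

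\section{Asymptotics of the determinants and the direct problem}

\subsection{Estimates}
Let $c\in\C\setminus\{0\}$, let $I$ be a bounded interval, and let $t_c$ be an end of $I$ at which $\Re(ct)$ is maximal. We use the standard bound for the Laplace transform on a ray:
\begin{equation}\label{lap}
\int_0^\infty\Big|\int_IF(t)e^{cr(t-t_c)}dt\Big|^2dr\le\frac{2\pi}{|c|}\int_I|F|^2dt .
\end{equation}
Apply it on horizontal half-lines, use the mean value inequality for analytic functions, and pass to the adjoint. For $I=(0,1)$ this gives
\begin{equation}\label{bes}
\Big\|\sum_n\eta_ne^{cz_n^0(t-t_c)}\Big\|_{L^2(0,1)}\le C_c\|\eta\|_{\ell^2}.
\end{equation}

For $z\in\C$ put
$$h_1(z)=\max(|\Re z|,|\Im z|),\qquad h_2(z)=|\Re z|+|\Im z| .$$
Let $\cR_j$ be the Banach space of entire functions $R$ such that $Re^{-h_j}\to0$ as $|z|\to\infty$ and
$$
\|R\|=\sup_{\C}|R|e^{-h_j}+\sup_{|z_0|\le5,\ \phi\in\R}\big\|Re^{-h_j}\big\|_{L^2(z_0+e^{i\phi}\R_+)}<\infty .
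$$
If $R\in\cR_1$, then $e^{-z}R\in H^2(S)\cap H^\infty(S)$. For $R\in\cR_1\cup\cR_2$, the mean value inequality gives
\begin{equation}\label{l2}
\sum_{n\ge1}\max_{|z-\pi n|\le\pi}|e^{-z}R(z)|^2\le C\|R\|^2 .
\end{equation}

\begin{lemma}\label{Las}
Let $q\in L^2((0,1),\C^2)$. Then
$$z^{k-j}(M_{jk}-M_{jk}^0)\in\cR_1,\qquad z^{j+k-3}(\Delta_{jk}-\Delta^0_{jk})\in\cR_2,$$
and these elements are analytic in $q$. Moreover, with $Z=\diag(1,z,z^2,z^3)$,
\begin{equation}\label{gr}
\|Z^{-1}Y(t,\la)Y(s,\la)^{-1}Z\|\le Ce^{|t-s|h_1(z)},\qquad s,t\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
The matrix $d^{-1}Y$ solves the system with coefficient $A^0+\diag(q_1,q_2,-q_2,-q_1)$. Let $\om_k=i^k$ and $U=(\om_k^{j-1})_{j,k=1}^4$. Then $X=U^{-1}Z^{-1}d^{-1}YZU$ satisfies
\begin{equation}\label{X}
X'=(z\Omega+Q)X,\qquad X(0)=I,\qquad\Omega=\diag(\om_k),
\end{equation}
where $Q=U^{-1}\diag(q_1,q_2,-q_2,-q_1)U$ has zero diagonal. Gronwall's inequality gives \eqref{gr}.

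The second compound matrix of $X$ solves a system of the same form. Its diagonal part has the entries $\om_k+\om_l$, $k<l$, and its potential connects only pairs with exactly one common index. So in both systems $Q_{kl}=0$ whenever $\Omega_k=\Omega_l$. The function $h(z)=\max_k\Re(\Omega_kz)$ equals $h_1$ for the first system and $h_2$ for the second.

For either system, the $n$-th iteration term of $X(1)-e^{z\Omega}$ consists of at most $6^{n+1}$ integrals
$$
\int_{0<t_1<\dots<t_n<1}Q_{k_nk_{n-1}}(t_n)\cdots Q_{k_1k_0}(t_1)\,e^{z\vartheta}dt,\qquad
\vartheta=\sum_{j=0}^n\Omega_{k_j}(t_{j+1}-t_j),
$$
where $t_0=0$ and $t_{n+1}=1$. Here $\Re(z\vartheta)\le h(z)$, and $\vartheta$ is affine in $t_1$ with slope $\Omega_{k_0}-\Omega_{k_1}\ne0$.

Let $z=z_0+re^{i\phi}$ and integrate first in $t_1$, absorbing the bounded factor $e^{z_0\vartheta}$ into the integrand. By \eqref{lap} and Minkowski's inequality, the norm of the whole integral is at most $C\|Q\|_{L^2}\|Q\|_{L^1}^{n-1}/(n-1)!$. The integral in $t_1$ is $o(e^{h(z)})$ as $|z|\to\infty$, as one sees by approximating $Q$ with step functions. Thus the iteration series converges in $\cR_1$, respectively $\cR_2$, uniformly on bounded sets of $q$.
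\end{proof}

For $q=0$ we have
\begin{equation}\label{free}
\begin{gathered}
2M^0_{11}=2M_{22}^0=\cosh z+\cos z,\qquad 2zM_{12}^0=\sinh z+\sin z,\\
2M^0_{21}/z=\sinh z-\sin z,\qquad 2\Delta^0=1+\cos z\cosh z,\\
2z^3\Delta_{24}^0=\sin z\cosh z-\cos z\sinh z,\qquad 2z\Delta^0_{13}=\sin z\cosh z+\cos z\sinh z .
\end{gathered}
\end{equation}
There is one root $z_n^0$ in each interval $(\pi(n-1),\pi n)$, and $z_n^0=\pi(n-\frac12)+O(e^{-\pi n})$. By Lemma \ref{Las}, for large $z\in\overline S$,
\begin{equation}\label{low}
|\Delta(z^4)|\ge ce^{h_2(z)}\qquad\text{if}\quad \min_n|z-z_n^0|\ge\tfrac14 .
\end{equation}

Define $J$ by $Jy=(y_4,-y_3,y_2,-y_1)^\top$. If $y$ and $v$ solve \eqref{sys} with the parameters $\la$ and $\mu$, then
\begin{equation}\label{lag}
(v^\top Jy)'=(\la-\mu)c_0v_1y_1 .
\end{equation}
In particular, $Y^\top JY=J$. We write $\langle u,v\rangle=\int_0^1c_0uv\,dt$.

\subsection{Proof of Lemma \ref{Ldir}}
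i) The operator is self-adjoint and positive. So the zeros of $\Delta$ are positive, and their multiplicities equal those of the eigenvalues \cite{Na}. For $\la>0$ the iteration series shows that all entries of $M$ are positive. Hence the upper left $2\times2$ block of $M(\la_n)$ has a one-dimensional kernel, spanned by $(1,-\ka_n)^\top$, where
\begin{equation}\label{kap}
\ka_n=\frac{M_{11}}{M_{12}}(\la_n)=\frac{M_{21}}{M_{22}}(\la_n)>0 .
\end{equation}
The eigensolution $y^n=Y(\cdot,\la_n)(1,-\ka_n,0,0)^\top$ satisfies $\langle y_1^n,y_1^n\rangle=1/\ga_n$.

The first identity in \eqref{m} is Cramer's rule. For a clamped solution $y$, identity \eqref{lag} gives
$$\langle y_1,y_1^n\rangle=\frac{y_4(0)+\ka_ny_3(0)}{\la_n-\la}.$$
The function $y_1$ lies in the form domain $\{u\in H^2(0,1):u(1)=u'(1)=0\}$. So its eigenfunction expansion converges in the Sobolev norm. Evaluating the expansion and its derivative at $0$, we get the second identity in \eqref{m}.

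By Rouch\'e's theorem, $\Delta$ has exactly $n$ zeros in $|\la|<(\pi n)^4$ for large $n$, and $z_n$ lies inside the circle $|z-z_n^0|=\frac14$. Integrating over this circle, we have
\begin{equation}\label{cont}
z_n=\frac1{2\pi i}\oint z\,\frac{\partial_z(e^{-z}\Delta)}{e^{-z}\Delta}\,dz,\qquad
\ga_n=-\frac1{2\pi i}\oint\frac{4z^3\Delta_{24}}{\Delta}\,dz .
\end{equation}
Lemma \ref{Las}, \eqref{l2} and \eqref{low} show that these integrals differ from their unperturbed values $z_n^0$ and $4$ by $\ell^2$ sequences. This proves \eqref{basic}. The bounds for $D_q$ follow from Lemma \ref{Las} and the relation $e^{-z}\Delta=\frac14\cos z+o(1)$, valid as $\Re z\to+\infty$ with $\Im z$ bounded.

By \eqref{m}, each of the functions $\Delta_{24}$ and $\Delta_{13}$ has one zero in every interval $(\la_n,\la_{n+1})$ and no other zeros. By \eqref{l2} and \eqref{free}, $\sin z-\cos z$ at $z=\mu_n^{1/4}$ is an $\ell^2$ sequence, and so is $\sin z+\cos z$ at $z=\nu_n^{1/4}$. Together with interlacing, this gives the asymptotics of $\mu_n$ and $\nu_n$.

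ii) Let $0<\arg\la<\pi$. Call a row $r=(r_1,r_2,r_3,r_4)$ with nonzero entries \emph{ordered} if the arguments can be chosen so that
$$
\arg r_1>\arg r_2>\arg r_3>\arg r_4>\arg r_1-\arg\la .
$$
The rows $(\ve_1z,\ve_2,\ve_3z^{-1},\ve_4z^{-2})$ with $\ve_j>0$ are ordered. Consider right multiplication by $I+\ve E_{j,j+1}$ or by $I+\ve\la E_{41}$, where $\ve>0$. It moves one argument towards its neighbour without reaching it, so it preserves ordered rows.

The matrix $Y(1,\la)$ is a locally uniform limit of products of such factors, and $d(1)$ is a positive diagonal matrix. Therefore the row
$$r=(\ve_1z,\ve_2,0,0)M,\qquad \ve_1,\ve_2\ge0,\quad\ve_1+\ve_2>0,$$
is a locally uniform limit of ordered rows that are analytic in $\la\in\C_+$. Since $r_1,r_2>0$ for $\la>0$, Hurwitz's theorem gives $r_2\neq0$ in $\C_+$, and $\Im(r_1/r_2)\ge0$ there. Thus $r_1/r_2\in\cL$. By \eqref{kap} this function solves \eqref{int}. The choices $(\ve_1,\ve_2)=(1,0),(0,1),(1,1)$ give the three solutions, and they are distinct because $\Delta\not\equiv0$.

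Put $F=zM_{12}+M_{22}$. We have just seen that $F\ne0$ in $S$. On $\partial S$ the matrix $M$ is real and $\Delta>0$, so $F\ne0$ there too (at $z=0$ we have $F=M_{22}>0$). Next,
$$
2e^{-z}F^0=1+\tfrac{1-i}2e^{-(1-i)z}+\tfrac{1+i}2e^{-(1+i)z}.
$$
In $\overline S$ both exponentials are bounded by $1$, and their product tends to $0$ at infinity. So, by Lemma \ref{Las}, $|e^{-z}F|\ge c>0$ in $\overline S$. The same lemma now gives $G_q-G_0\in\cH$, and it shows that $G_q$ is bounded and continuous in $\overline S$.

Consequently $zG_q$ has no linear term in \eqref{L}, and its measure is absolutely continuous. Stieltjes inversion gives $zG_q=f_{w_q}$ with
$$
w_q(k)=\frac{\Im(zG_q)}{\Im z}=\frac{\Delta}{|F|^2}>0,\qquad z=\frac{1+i}2k .
$$
The first expression shows that $w_q-w_0\in L^2$. At this $z$ we have
$$\Delta^0=\tfrac18e^k+O(1),\qquad |F^0|^2=\tfrac14e^k\big(\tfrac32+\cos k+\sin k\big)+O(1).$$
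Hence $w_0=w_*+O(e^{-k})$. \qed

\subsection{Proof of Lemma \ref{Luni}}
We use the matrix of spectral mappings, as in \cite{Yu}, \cite{Bo1}. By \eqref{m}, the two beams have the same Weyl matrix. Put $W=\left(\begin{smallmatrix}I&m\\0&I\end{smallmatrix}\right)$; then $W^\top JW=J$. We claim that for large $z$ on the ray $\arg z=\frac\pi4$,
$$
(YW)_{jk}=O\big(|z|^{j-k}e^{t\Re z}\big),\ \ k=1,2,\qquad (YW)_{jk}=O\big(|z|^{j-k}e^{-t\Re z}\big),\ \ k=3,4 .
$$
The first bound is \eqref{gr}. The last two columns of $Z^{-1}YWZ$ are clamped. They equal the last two columns of $Z^{-1}Y(t)Y(1)^{-1}Z$, multiplied by the inverse of the lower right block of $Z^{-1}Y(1)^{-1}Z$. This block is $O(e^{\Re z})$, and its determinant is a nonzero constant multiple of $\Delta$. So \eqref{gr} and \eqref{low} give the second bound.

The matrix
$$P=\wt YY^{-1}=-(\wt YW)J(YW)^\top J$$
is entire in $\la$, of order at most $\frac14$. Since $J$ is antidiagonal, $P_{jk}=O(|z|^{j-k})$ on the negative $\la$-axis. Hence $(P(\la)-P(0))/\la$ vanishes identically, and $P$ is lower triangular. At $\la=0$ both $Y$ and $\wt Y$ are upper triangular with unit diagonal. Thus $P=I$ and $\wt q=q$. \qed

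\section{The Darboux transformation}

\subsection{The formula}
Let a beam $q$ and $N$ new triples be given, such that the new data satisfy \eqref{basic}. For $n>N$ we put $\wt\la_n=\la_n$ and $\wt\ka_n=\ka_n$. Define
$$\wt y^n=Y(\cdot,\wt\la_n)(1,-\wt\ka_n,0,0)^\top,\qquad \Phi=(y^1,\dots,y^N,\wt y^1,\dots,\wt y^N).$$
Let $\Phi_j$ denote the $j$-th row of the $4\times2N$ matrix $\Phi$. Put
$$
\begin{gathered}
\Lambda=\diag(\la_1,\dots,\la_N,\wt\la_1,\dots,\wt\la_N),\qquad
C=\diag(-\ga_1,\dots,-\ga_N,\wt\ga_1,\dots,\wt\ga_N),\\
\cG(t)=\int_0^tc_0\Phi_1^\top\Phi_1,\qquad\Gamma=C^{-1}+\cG,\qquad
T(t,\la)=I-\Phi\Gamma^{-1}(\la-\Lambda)^{-1}\Phi^\top J .
\end{gathered}
$$
This is the Gelfand--Levitan transformation with a degenerate kernel (cf. \cite{M1}), written as a transfer matrix (cf. \cite{Sa}). Let $\tau_1(t),\tau_2(t)$ be the leading principal minors of $T(t,0)$ of orders $1$ and $2$.

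\begin{lemma}\label{Ldar}
Suppose that $\det\Gamma$, $\tau_1$ and $\tau_2$ have no zeros on $[0,1]$. Then the new data belong to the beam
\begin{equation}\label{dq}
\wt q=q+\big(\log\tau_1,\ \log(\tau_2/\tau_1)\big)' .
\end{equation}
\end{lemma}

\begin{proof}
Write $R=(\la-\Lambda)^{-1}$ and $E=E_{41}$, so that $JE=E_{11}$. By \eqref{lag}, $\Phi^\top J\Phi=\Gamma\Lambda-\Lambda\Gamma$. Hence
\begin{equation}\label{com}
\Gamma^{-1}\Phi^\top J\Phi\Gamma^{-1}=\Lambda\Gamma^{-1}-\Gamma^{-1}\Lambda=\Gamma^{-1}R^{-1}-R^{-1}\Gamma^{-1}.
\end{equation}
Expanding the product and using \eqref{com}, we get $T^\top JT=J$.

Put $\Theta=\Phi\Gamma^{-1}$, $\Xi=\Theta\Phi^\top J$ and
$$\widehat A=A+c_0(E\Xi-\Xi E).$$
We have $\Phi'=A\Phi-c_0E\Phi R^{-1}$ and $\Gamma'=c_0\Phi^\top JE\Phi$. With \eqref{com} these give
$$\Theta'=\widehat A\Theta-c_0E\Theta R^{-1}.$$
For a solution $y$ of \eqref{sys}, identity \eqref{lag} reads $(R\Phi^\top Jy)'=c_0\Phi^\top JEy$. Therefore
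\begin{equation}\label{hat}
(Ty)'=\widehat A\,Ty .
\end{equation}
So far only $\det\Gamma\ne0$ has been used. The matrix $\widehat A-A$ does not depend on $\la$, and its nonzero entries lie in the first column and the last row.

Since $T^\top JT=J$, the leading minors of $T(t,0)$ are $\tau_1,\tau_2,\tau_1,1$. So there is a lower triangular matrix $L\in C^1$, with diagonal $(\tau_1,\tau_2/\tau_1,\tau_1/\tau_2,1/\tau_1)$, such that $L^{-1}T(t,0)$ is upper triangular with unit diagonal. The matrix $T(0,0)$ is itself of this form, so $L(0)=I$ and $\tau_1,\tau_2>0$.

The functions $\wt y=L^{-1}Ty$ solve the system with coefficient $\wt A=L^{-1}\widehat AL-L^{-1}L'$. This matrix vanishes above the superdiagonal, and its part depending on $\la$ is $\la c_0\tau_1^2E$. At $\la=0$ the system has the fundamental matrix $L^{-1}T(t,0)Y(t,0)$, which is upper triangular with unit diagonal. So $\wt A$ is strictly upper triangular at $\la=0$. Thus $\wt A$ has the form \eqref{sys}, with
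$$
\wt c_0=c_0\tau_1^2,\qquad\wt c_1=c_1\tau_2/\tau_1^2,\qquad\wt c_2=c_2\tau_1^2/\tau_2^2 .
$$
These are the coefficients of the beam \eqref{dq}.

By orthogonality of the eigenfunctions,
$$
\Gamma(1)=\begin{pmatrix}0&H\\H^\top&*\end{pmatrix},\qquad H=\big(\langle y_1^j,\wt y_1^n\rangle\big)_{j,n=1}^N ,
$$
and $H$ is invertible because $\Gamma(1)$ is. Let $y$ be clamped. Then the first $N$ entries of $R\Phi^\top Jy$ vanish at $t=1$. Hence the last $N$ entries of $\Gamma^{-1}R\Phi^\top Jy$ vanish there. So $(Ty-y)(1)$ is a combination of $y^1(1),\dots,y^N(1)$, and $\wt y$ is clamped. At the other end,
$$\wt y(0)=y(0)+\Phi(0)C(\Lambda-\la)^{-1}\Phi(0)^\top Jy(0).$$
This says that $\wt m$ is obtained from the series \eqref{m} by replacing the first $N$ terms with the new ones. The poles and residues of $\wt m$ are the data of $\wt q$.
\end{proof}

We record the identity
\begin{equation}\label{inv}
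\Gamma^{-1}=C-C\cG C+C\cG\Gamma^{-1}\cG C .
\end{equation}
Suppose that the new triples equal the old ones and $\Gamma$ is invertible. Then the terms with indices $j$ and $N+j$ cancel in $\Phi CR\Phi^\top$ and in $\Phi C\cG$. So \eqref{inv} gives $T=I$.

\subsection{A determinacy lemma}
Every degeneration of formula \eqref{dq} will be excluded by the following lemma.

\begin{lemma}\label{Ldet}
Let $P,Q$ be real entire functions of $\la$, with $Q\not\equiv0$ and $Q\ge0$ on $(-\infty,0]$. Suppose that
$$
|P|\le C|z|^{-5}e^{2\Re z},\qquad |Q|\le C|z|^{-2}e^{2\Re z}\qquad\text{for }z\in\overline S,\ |z|\ge1,
$$
and that $\wt\la_nP(\wt\la_n)=\wt\ka_nQ(\wt\la_n)$ for all $n\in\N$. Then every solution of \eqref{int} for the new data equals $\la P/Q$. In particular, this problem is not nondegenerate.
\end{lemma}

\begin{proof}
The entire function $\wt\Delta=\Delta\prod_{n\le N}(\la-\wt\la_n)/(\la-\la_n)$ is positive on $(-\infty,0]$ and satisfies \eqref{low}. Let $f$ be a solution. It is monotone and $\wt\ka_n=O(n)$. So $c=0$ in \eqref{L}, and
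\begin{equation}\label{sig}
\sigma([0,r^4])\le2f(r^4)\le Cr,\qquad r\ge1 .
\end{equation}

Put $W=\la Q/\wt\Delta$. Within distance $1$ of the ray $\arg z=\frac\pi4$ we have $W(z^4)=O(|z|^2)$ for large $z$. By Cauchy's estimate, the function $k\mapsto W(-k^4)$ and its derivative are $O((1+k)^2)$. Hence
\begin{equation}\label{dd}
\Big|\frac{W(-k^4)-W(-l^4)}{k^4-l^4}\Big|\le\frac C{(k+l)(1+|k-l|)},\qquad k\ge1,\ l\ge0 .
\end{equation}
Define
$$
F(\la)=\frac{\la P}{\wt\Delta}-\int\frac{W(\la)-W(-p)}{\la+p}\,d\sigma(p)
=\frac{\la P-fQ}{\wt\Delta}+\int\frac{W(-p)}{\la+p}\,d\sigma(p).
$$
The integrals converge by \eqref{sig}. The first expression is analytic except possibly at the points $\wt\la_n$, and the second is analytic near these points. So $F$ is entire. On the circles $|z|=\pi n$ with large $n$, the first expression is $O(e^{C|z|})$. So $F$ has order at most $\frac14$.

We have $\la P/\wt\Delta=O(1/k)$ at $\la=-k^4$. By \eqref{sig} and \eqref{dd}, $F$ is bounded on the negative axis, and
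$$
\frac1K\int_K^{2K}|F(-k^4)|\,dk=O\Big(\frac{\log K}K\Big)\qquad\text{as }K\to\infty .
$$
Thus $F\equiv0$. In particular,
$$
0=F(0)=-\int\frac{Q(-p)}{\wt\Delta(-p)}\,d\sigma(p).
$$
The integrand is nonnegative, so $Q(-p)=W(-p)=0$ for $\sigma$-almost all $p$. The second expression for $F$ now gives $fQ=\la P$.
\end{proof}

\subsection{Positivity of the new coefficients}

\begin{lemma}\label{Lnv}
If problem \eqref{int} for the new data is nondegenerate, then $\det\Gamma$ and $\tau_2$ have no zeros on $[0,1]$.
\end{lemma}

\begin{proof}
We first show that $H$ is invertible. Otherwise some real function $v=\sum_{j\le N}a_jy_1^j\ne0$ is orthogonal to all $\wt y_1^n$, $n\in\N$. The entire functions
$$V_k(\la)=\langle v,Y_{1k}(\cdot,\la)\rangle,\qquad k=1,2,$$
then satisfy $V_1(\wt\la_n)=\wt\ka_nV_2(\wt\la_n)$ for all $n$. By \eqref{lag} and \eqref{gr},
$$
V_k=\sum_{j\le N}a_j\frac{y_3^j(1)Y_{2k}(1,\la)-y_4^j(1)Y_{1k}(1,\la)}{\la-\la_j}=O\big(|z|^{-2-k}e^{\Re z}\big).
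$$
If $V_2\equiv0$, then $V_1/\wt\Delta$ is entire, has order at most $\frac14$, and tends to zero on the negative axis. Then $V_1\equiv0$, so $v$ is orthogonal to all eigenfunctions, which is false. Hence $V_2\not\equiv0$. Lemma \ref{Ldet} with $P=-V_1V_2$ and $Q=-\la V_2^2$ contradicts nondegeneracy.

Suppose that $\Gamma(t)\eta=0$ for a real vector $\eta$. Let $v=\Phi_1\eta$ on $[0,t]$ and $v=0$ on $(t,1]$. The vector $p=\langle\Phi_1^\top,v\rangle$ equals $\cG(t)\eta=-C^{-1}\eta$. Hence $\langle v,v\rangle=\eta^\top p=-p^\top Cp$. By Parseval's identity this means
$$
\sum_{n>N}\ga_n\langle v,y_1^n\rangle^2+\sum_{n\le N}\wt\ga_n\langle v,\wt y_1^n\rangle^2=0 .
$$
So $v$ is a combination of $y_1^1,\dots,y_1^N$ that is orthogonal to $\wt y_1^1,\dots,\wt y_1^N$. Since $H$ is invertible, $v=0$. Then $p=0$ and $\eta=0$.

We turn to $\tau_2$. Let $\Pi=\diag(1,1,0,0)$. Differentiation shows that
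\begin{equation}\label{g2}
\Phi^\top J\Pi\Phi=\Phi_3^\top\Phi_2-\Phi_4^\top\Phi_1=\int_0^tc_2\Phi_3^\top\Phi_3-\Lambda\cG .
\end{equation}
Consequently,
$$
\tau_2=\det\big(I+\Gamma^{-1}\Lambda^{-1}\Phi^\top J\Pi\Phi\big)
=\frac{\det\big(\Lambda C^{-1}+\int_0^tc_2\Phi_3^\top\Phi_3\big)}{\det(\Lambda\Gamma)} .
$$
The map $u\mapsto au_{xx}$ sends the form domain onto $L^2$. Therefore the functions $(\ga_n/\la_n)^{1/2}y_3^n$ form an orthonormal basis of $L^2(c_2dt)$. By \eqref{g2} at $t=1$, we have $\int_0^1c_2y_3^j\wt y_3^n\,dt=\wt\la_nH_{jn}$, and this matrix is invertible. So the argument of the previous paragraph applies with $c_2,\Phi_3,C\Lambda^{-1}$ in place of $c_0,\Phi_1,C$. It shows that the numerator does not vanish.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfin}]
It remains to prove that $\tau_1>0$ on $[0,1]$. Let $\wt f$ solve \eqref{int} for the new data. For $s\in[0,1]$, define intermediate data as follows. Join the old and the new $z_n,\ga_n$ linearly, and put
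$$
\ka_n(s)=f_s(\la_n(s)),\qquad f_s=(1-s)f_{w_q}+s\wt f\in\cL .
$$
The triples with $n>N$ do not depend on $s$. For $s<1$ the function $f_s$ is not meromorphic. So the interpolation problem is nondegenerate for every $s\in[0,1]$. By Lemma \ref{Lnv}, $\det\Gamma$ and $\tau_2$ never vanish, and all objects are continuous in $s$. At $s=0$ we have $\tau_1\equiv1$.

Suppose that $s_0>0$ is the first value for which $\tau_1$ has a zero. At $s_0$ we have $\tau_1\ge0$ and $\tau_1(0)=1$. The first column of $Y(t,0)$ is constant, so \eqref{hat} at $\la=0$ gives
$$\tau_1'=\widehat A_{11}\tau_1+c_1T_{21}.$$
At an interior zero we would have $\tau_1'=0$, hence $T_{21}=0$ and $\tau_2=0$. This is impossible, so $\tau_1(1)=0$.

For $k=1,2$, consider
$$
V_k(\la)=(TY)_{1k}(1,\la)=Y_{1k}(1,\la)-\Phi_1(1)\Gamma(1)^{-1}\langle\Phi_1^\top,Y_{1k}(\cdot,\la)\rangle .
$$
These functions are real and entire, and $V_k=O(|z|^{1-k}e^{\Re z})$. For $s<s_0$, Lemma \ref{Ldar} applies. The first two columns of $T(0,\la)$ are those of $I$, so $V_k=\tau_1(1)\wt Y_{1k}(1,\la)$. By \eqref{kap} for the new beam,
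$$V_1(\la_n(s))=\ka_n(s)V_2(\la_n(s))\qquad\forall\ n\in\N .$$
By continuity this also holds at $s_0$. At $s_0$ we have $V_1(0)=\tau_1(1)=0$. Moreover, $V_2(0)=T_{12}(1,0)\neq0$, because $\tau_2(1)\ne0$. Lemma \ref{Ldet} with $P=V_1V_2/\la$ and $Q=V_2^2$ contradicts nondegeneracy.

Thus $\tau_1>0$ for all $s$, and Lemma \ref{Ldar} gives the beam $\wt q$. The first $N$ triples of $q$ depend smoothly on $q$, since the zeros of $\Delta$ are simple. So $\Gamma,\tau_1,\tau_2\in C^1[0,1]$ depend smoothly on $q$ and on the new triples. The hypothesis of Lemma \ref{Ldar} is an open condition, and the last assertion follows from \eqref{dq}.
\end{proof}

\section{Beams with near constant coefficients}

In this section we prove Lemma \ref{Lloc}. For small $q$ and for $h\in\cH$, put
$$
\Psi(q,h)=\big((z_n(q)-z_n^0),\ (\ga_n(q)-4),\ G_q-G_0+D_qh\big)\in\ell^2\times\ell^2\times\cH .
$$
For small complex $q$, formulas \eqref{cont} apply for all $n$. By Lemma \ref{Las} and \eqref{l2}, they define bounded analytic maps into $\ell^2$. The maps $q\mapsto G_q-G_0\in H^2(S)$ and $q\mapsto D_q\in H^\infty(S)$ are also analytic near zero, by Lemma \ref{Las} and the lower bound for $e^{-z}F^0$ in Section 4.2. So $\Psi$ is smooth near zero, and $\Psi(0,0)=0$.

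At $z=z_n(q)$ we have $D_q=0$ and $zG_q=\ka_n(q)$. Thus any local right inverse of $\Psi$ gives the map in Lemma \ref{Lloc}. By the inverse function theorem, it suffices to prove that $d\Psi(0,0)$ is onto. Below we write $z_n$ for $z_n^0$.

\subsection{Finite variations}
Let $\zeta,\eta,\theta$ be finitely supported real sequences. Consider the data
$$
z_n(\ve)=z_n+\ve\zeta_n,\qquad\ga_n(\ve)=4+\ve\eta_n,\qquad
\ka_n(\ve)=z_n(\ve)\big(G_0(z_n(\ve))+\ve\theta_n\big).
$$
At $\ve=0$ they are the data of the uniform beam, $\Gamma$ is invertible by Lemma \ref{Lnv}, and $T=I$. So for small $\ve$, Lemma \ref{Ldar} gives a smooth curve of beams $q(\ve)$ with these data and $q(0)=0$. Its velocity $\dot q$ at $\ve=0$ satisfies
\begin{equation}\label{lin}
d\Psi(0,0)(\dot q,0)=(\zeta,\eta,\dot G),\qquad \dot G(z_n)=\theta_n\quad\forall\ n\in\N .
\end{equation}

We compute $\dot q$. By the cancellation noted after \eqref{inv}, the matrices $\Phi(t)C\Phi(s)^\top$ and $\Phi(t)C\Lambda^{-1}\Phi(s)^\top$ are $O(\ve)$. The last two terms of \eqref{inv} each contribute a product of two such factors to $T(t,0)$. Hence
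$$
T(t,0)=I+\Phi C\Lambda^{-1}\Phi^\top J+O(\ve^2),
$$
and \eqref{dq} gives $\dot q=(\dot T_{11},\dot T_{22})'$.

For two solutions $y,v$ of the unperturbed system with the same $\la$, put
$$
\cB(y,v)=\frac1{2\la}\big(-y_1v_4-y_4v_1,\ y_2v_3+y_3v_2\big)' .
$$
Let $\om,\om'$ run over the fourth roots of unity. If $y_1=\sum a_\om e^{\om zt}$ and $v_1=\sum b_\om e^{\om zt}$, then
\begin{equation}\label{B}
\cB(y,v)=\sum_{\om+\om'\ne0}c_{\om\om'}\,a_\om b_{\om'}\,e^{(\om+\om')zt},
\end{equation}
with constant vectors $c_{\om\om'}$. The terms with $\om+\om'=0$ are removed by the differentiation.

Put $\psi=Y^0(1,-zG_0,0,0)^\top$ and $\varphi=Y^0(0,1,0,0)^\top$, so that
$$
\psi_1=\frac14\sum_\om\Big(1-\frac{G_0}\om\Big)e^{\om zt},\qquad\varphi_1=\frac1{4z}\sum_\om\frac{e^{\om zt}}\om .
$$
Differentiating $\sum_n\ga_n(\ve)\cB(\wt y^n,\wt y^n)$ in $\ve$, we obtain $\dot q=\cK_1(\zeta,\eta)+\cK_2\theta$, where
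$$
\cK_1(\zeta,\eta)=\sum_n(\eta_n+4\zeta_n\partial_z)\cB(\psi,\psi)\big|_{z=z_n},\qquad
\cK_2\theta=-8\sum_n\theta_nz_n\cB(\psi,\varphi)\big|_{z=z_n}.
$$

\subsection{Estimates of the variations}
In the discs $|z-z_n|\le\frac12$ we have $1-G_0=O(e^{-\Re z})$. So all four terms of $\psi_1$ are bounded there, uniformly in $n$ and in $t\in[0,1]$. By \eqref{B}, $\cB(\psi,\psi)$ is a finite sum of terms $F_c(z)e^{cz(t-t_c)}$, where $c\neq0$ and $F_c$ is analytic and uniformly bounded in the discs. Cauchy's estimate for $\partial_zF_c$ and \eqref{bes} give
\begin{equation}\label{K1}
\|\cK_1(\zeta,\eta)\|_{L^2}\le C\big(\|\zeta\|_{\ell^2}+\|\eta\|_{\ell^2}\big).
\end{equation}

The terms of $\cK_2\theta$ grow exponentially in $n$, so we sum them by a contour integral. Let $\chi$ be the clamped unperturbed solution with $\chi_3(0)=0$ and $\chi_4(0)=1$. By \eqref{m}, $\Res_{z=z_n}\chi=-\psi|_{z=z_n}/z_n^3$. Therefore
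\begin{equation}\label{res}
\cK_2\theta=\sum_n\theta_n\Res_{z=z_n}K(t,z),\qquad K=8z^4\cB(\chi,\varphi).
\end{equation}

Write $\chi_1=z^{-3}\sum a_\om e^{\om zt}$. The coefficients satisfy
$$
\sum\om^2a_\om=0,\qquad\sum\om^3a_\om=1,\qquad\sum e^{\om z}a_\om=0,\qquad\sum\om e^{\om z}a_\om=0 .
$$
The determinant of this system is a nonzero constant multiple of $\Delta^0$. By Cramer's rule, $\Delta^0a_\om$ is a linear combination of the functions $e^{(\om_1+\om_2)z}$, where $\om_1,\om_2,\om$ are distinct. By \eqref{B}, $D_0K$ is then a linear combination, with constant coefficients, of the functions
$$
\exp\big(z(\om_1+\om_2-2+t(\om+\om'))\big),\qquad\om+\om'\ne0 .
$$
For $z\in\overline S$ the exponent has nonpositive real part at $t=0$. The same is true at $t=1$, because $\om_1+\om_2+\om$ is again a fourth root of unity. Hence all these functions are bounded by $1$ on $[0,1]\times\overline S$.

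We also have $|D_0|\ge c>0$ on $\partial S$. So on each ray of $\partial S$ the kernel $K$ is a finite sum of terms $F(r)e^{cr(t-t_c)}$, with $r=|z|$, bounded $F$ and $c\ne0$. By the adjoint of \eqref{lap}, the operator
$$
(\cK g)(t)=\frac1{2\pi i}\int_{\partial S}g(z)K(t,z)\,dz
$$
extends to a bounded operator from $L^2(\partial S)$ to $L^2(0,1)$. Here $\partial S$ is positively oriented.

Let $h\in H^2(S)$ and $\delta>0$. The function $D_0K/(1+\delta z)$ belongs to $H^2(S)$ for each $t$, so $\cK(D_0h/(1+\delta z))=0$ by \eqref{cau}. Letting $\delta\to0$, we get $\cK(D_0h)=0$. Next, put
$$g_n=\frac{D_0}{(z-z_n)(z+1)}.$$
Then $g_nK=O(|z|^{-2})$, and the residue theorem gives $\cK g_n=g_n(z_n)\Res_{z=z_n}K$.

Let $\cH_0$ be the set of $g\in\cH$ with $g(z_n)=0$ for all large $n$. It is dense in $\cH$, since $B_Ng\to g$. By the division property, every $g\in\cH_0$ is the sum of a function $D_0h$ and a finite combination of the $g_n$. Thus \eqref{res} yields
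\begin{equation}\label{K2}
\cK g=\cK_2\theta,\qquad\theta_n=g(z_n),\qquad\forall\ g\in\cH_0 .
\end{equation}

\subsection{Proof of Lemma \ref{Lloc}}
By \eqref{K1} and \eqref{K2}, the formula
$$\dot q=\cK_1(\zeta,\eta)+\cK g$$
defines a bounded operator from $\ell^2\times\ell^2\times\cH$ to real $L^2$. Relation \eqref{lin} holds with $\theta_n=g(z_n)$ for finitely supported $\zeta,\eta$ and $g\in\cH_0$. By continuity it holds for all $(\zeta,\eta,g)$. Then $g-\dot G$ vanishes at all $z_n$, so the division property gives $g-\dot G=D_0h$ with $h\in\cH$. Consequently
$$d\Psi(0,0)(\dot q,h)=(\zeta,\eta,g),$$
and $d\Psi(0,0)$ is onto. \qed

\begin{thebibliography}{GYB}
\footnotesize
\bibitem[BK]{BK} A. Badanin, E. Korotyaev, Inverse problems and sharp eigenvalue asymptotics for Euler-Bernoulli operators, Inverse Problems 31 (2015), 055004; arXiv:1309.3449.
\bibitem[B1]{B1} V. Barcilon, On the uniqueness of inverse eigenvalue problems, Geophys. J. R. Astr. Soc. 38 (1974), 287--298.
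\bibitem[B2]{B2} V. Barcilon, Inverse problem for the vibrating beam in the free-clamped configuration, Phil. Trans. R. Soc. Lond. A 304 (1982), 211--251.
\bibitem[BS]{BS} R. Beals, J. Szmigielski, A 2-component Camassa-Holm equation, Euler-Bernoulli beam problem and non-commutative continued fractions, arXiv:2011.05964.
\bibitem[Bo1]{Bo1} N. P. Bondarenko, McLaughlin's inverse problem for the fourth-order differential operator, arXiv:2312.15988.
\bibitem[Bo2]{Bo2} N. P. Bondarenko, Necessary and sufficient conditions for solvability of an inverse problem for higher-order differential operators, arXiv:2311.05222.
\bibitem[Bo3]{Bo3} N. P. Bondarenko, Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.
\bibitem[CPS]{CPS} L. F. Caudill, P. A. Perry, A. W. Schueller, Isospectral sets for fourth-order ordinary differential operators, SIAM J. Math. Anal. 29 (1998), 935--966.
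\bibitem[CM]{CM} C. F. Coleman, J. R. McLaughlin, Solution of the inverse spectral problem for an impedance with integrable derivative I, II, Comm. Pure Appl. Math. 46 (1993), 145--212.
\bibitem[G1]{G1} G. M. L. Gladwell, The inverse problem for the Euler-Bernoulli beam, Proc. R. Soc. Lond. A 407 (1986), 199--218.
\bibitem[G2]{G2} G. M. L. Gladwell, Inverse Problems in Vibration, 2nd ed., Kluwer, 2004.
\bibitem[GYB]{GYB} A.-W. Guan, C.-F. Yang, N. P. Bondarenko, Solving Barcilon's inverse problems by the method of spectral mappings, arXiv:2304.05747.
\bibitem[Le]{Le} B. Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., 1996.
\bibitem[M1]{M1} J. R. McLaughlin, An inverse eigenvalue problem of order four, SIAM J. Math. Anal. 7 (1976), 646--661.
\bibitem[M2]{M2} J. R. McLaughlin, Analytical methods for recovering coefficients in differential equations from spectral data, SIAM Rev. 28 (1986), 53--72.
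\bibitem[Na]{Na} M. A. Naimark, Linear Differential Operators, Part I, Ungar, 1967.
\bibitem[PT]{PT} J. P\"oschel, E. Trubowitz, Inverse Spectral Theory, Academic Press, 1987.
\bibitem[Sa]{Sa} A. L. Sakhnovich, Generalized B\"acklund-Darboux transformation: spectral properties and nonlinear equations, J. Math. Anal. Appl. 262 (2001), 274--306.
\bibitem[SSV]{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, Bernstein Functions, 2nd ed., De Gruyter, 2012.
\bibitem[Se]{Se} A. M. Sedletskii, An equivalent definition of $H^p$ spaces in the half-plane and some applications, Math. USSR-Sb. 25 (1975), 69--76.
\bibitem[Yu]{Yu} V. Yurko, Method of Spectral Mappings in the Inverse Problem Theory, VSP, 2002.
\end{thebibliography}

\end{document}
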